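\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\DynFO}{\textsf{DynFO}}
\newcommand{\Reach}{\textsc{$s$-$t$-Reach}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{Reachability Needs Almost Quadratic\\ Auxiliary Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reachability in directed graphs can be maintained by first-order update
formulas with the help of auxiliary data. This article proves an
unconditional lower bound on the amount of that data. Maintaining whether
one fixed node is reachable from another requires $n^{2-o(1)}$ auxiliary
bits on graphs with $n$ nodes. This holds even if the formulas can read the
whole graph and can use arbitrary built-in relations, randomness, and
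counting modulo a prime.

The exponent $2$ is optimal for acyclic graphs, for insertions, and for
randomised programs. With $n^{2-\varepsilon}$ bits and polynomially many
processors, a change needs parallel time $\Omega(\log n/\log\log n)$,
nearly as much as recomputation from scratch. The same bounds hold for
perfect matching, matrix rank and 2-satisfiability. In contrast,
$O(n\log n)$ bits suffice for undirected reachability.
\end{abstract}

\section{Introduction}\label{sec:intro}

A dynamic program keeps the answer to a query up to date while tuples are
inserted into and deleted from a database. In the framework of Patnaik and
Immerman \cite{PI97} and of Dong, Su and Topor \cite{DST95}, it stores
auxiliary relations and redefines them by first-order formulas after every
change. The queries that can be maintained in this way form the class
\DynFO. First-order formulas can be evaluated in constant parallel time, so
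such a program trades stored data for time.

Datta, Kulkarni, Mukherjee, Schwentick and Zeume \cite{DKMSZ} proved that
directed reachability is in \DynFO. Their program has auxiliary relations
of high arity, and they ask whether small arity is possible. The question
behind this is how much data a program has to store.

For the query that returns all reachable pairs, the answer itself takes
$n^2$ bits. The question becomes interesting for the Boolean query \Reach,
which asks whether a distinguished node $t$ is reachable from a
distinguished node $s$. Here no purely information-theoretic argument is
possible: the update formulas can read the graph, and the graph determines
the answer. Dong and Su \cite{DS98} showed by a logical argument that unary
auxiliary relations do not suffice if there are no built-in relations.
Current dynamic programs, however, use arithmetic throughout.

We prove that the stored data must be almost as large as the transitive
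closure, whatever built-in relations are available.

\begin{theorem}\label{thm:main}
Every first-order dynamic program for \Reach{} stores at least
\[
  n^2\big/2^{O(\sqrt{\log n\log\log n})}
\]
auxiliary bits on graphs with $n$ nodes. This holds already for acyclic
graphs under insertions. It remains true for randomised programs with
arbitrary built-in relations and with counting quantifiers modulo one fixed
prime.
\end{theorem}

In particular, \Reach{} cannot be maintained with unary auxiliary relations
and unary auxiliary functions, even non-uniformly.

The proof also applies to updates that take more than constant time.
Without any auxiliary data, \Reach{} can be decided by repeated squaring
with circuits of polynomial size and depth $O(\log n)$. Memory
$n^{2-\varepsilon}$ improves this by a factor of at most $O(\log\log n)$.

\begin{theorem}\label{thm:time}
For every $\varepsilon>0$, every dynamic program for \Reach{} with
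$O(n^{2-\varepsilon})$ auxiliary bits and circuits of polynomial size has
depth $\Omega(\log n/\log\log n)$.
\end{theorem}

Both bounds carry over to further queries.

\begin{theorem}\label{thm:others}
The memory bound of Theorem~\ref{thm:main} and the depth bound of
Theorem~\ref{thm:time} also hold for acyclicity, strong connectivity,
2-satisfiability, the existence of a perfect matching in a bipartite graph,
the distance from $s$ to $t$ in an undirected graph, and the question
whether a matrix with entries from $\{-1,0,1\}$ has full rank over a fixed
field.
\end{theorem}

Known techniques give matching upper bounds in several settings. They also
show that the direction of the edges is essential.

\begin{proposition}\label{prop:upper}
\Reach{} can be maintained in constant depth and polynomial size
\begin{enumerate}[(a)]
\item with $n^2$ auxiliary bits on acyclic graphs, and on all directed
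  graphs under insertions;
\item with $O(n^2\log n)$ auxiliary bits on all directed graphs by a
  randomised program, and the same holds for the existence of a perfect
  matching;
\item with $O(n\log n)$ auxiliary bits on undirected graphs.
\end{enumerate}
\end{proposition}

Thus directed reachability is provably harder to maintain than undirected
reachability, although both queries are in \DynFO.

These results do not settle the arity question completely. They neither
exclude nor provide a deterministic binary program for all directed graphs.
They also do not place any query outside \DynFO.

\paragraph{Related work}
Upper bounds for reachability were first obtained for acyclic graphs
\cite{DS95} and undirected graphs \cite{PI97}. The programs for general
graphs are algebraic \cite{DKMSZ,DMVZ18}. Apart from the unary bound of
\cite{DS98}, lower bounds for reachability mostly restrict the update
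formulas. For example, quantifier-free formulas with binary auxiliary
relations are too weak \cite{ZS15}. We are not aware of an earlier
superlinear memory bound for \Reach{} under unrestricted first-order
updates.

The proof combines two known ideas. The first is due to Cai \cite{Cai90}:
constant-depth circuits need many help bits to compute many independent
parities. Dong and Su \cite{DS98} brought this into dynamic complexity and
derived an arity hierarchy from it, using queries whose input arity grows
with the level. Their work is the closest to ours. We need a variant of
Cai's theorem that tolerates errors and modular gates, and we prove it by
the polynomial method of Razborov \cite{Raz87} and Smolensky \cite{Smo87}.

The second idea is the construction of dense graphs that consist of unique
paths. It goes back to Behrend \cite{Beh46} and to Ruzsa and Szemer\'edi
\cite{RS78}. Layered versions were used, among others, by Alon
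\cite{Alon02} and Hesse \cite{Hes03}. Our contribution is to use these
graphs to hide almost $n^2$ independent counting problems in one instance
of \Reach, in such a way that each of them can be selected by two
insertions.

\paragraph{Organisation}
Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:model}
defines programs with bounded memory. Theorems~\ref{thm:main}
and~\ref{thm:time} are proved in Section~\ref{sec:lower},
Theorem~\ref{thm:others} in Section~\ref{sec:appl}, and
Proposition~\ref{prop:upper} in Section~\ref{sec:upper}.
Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We write $[n]$ for $\{1,\dots,n\}$. Logarithms have base $2$.

\subsection{Circuits and Polynomials}

A prime $p$ is fixed throughout. A \emph{circuit} consists of negations and
of AND, OR and MOD$_p$ gates of unbounded fan-in. A MOD$_p$ gate tests
whether the sum of its inputs is non-zero modulo $p$. The \emph{size} of a
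circuit is its number of gates, and its \emph{depth} is the largest number
of gates on a path. Negations are not counted.

\begin{lemma}[Razborov \cite{Raz87}, Smolensky \cite{Smo87}]\label{lem:rs}
Let $C$ be a circuit with one output, of size at most $S$ and depth at most
$d$, and let $b\ge1$ be an integer. There is a random polynomial $P$ over
$\F_p$ of degree at most $((p-1)b)^d$ such that
$\Pr[P(x)\ne C(x)]\le S2^{-b}$ for every Boolean input $x$.
\end{lemma}

Let $\ell=2$ if $p$ is odd, and $\ell=3$ if $p=2$. We fix a field $K$ of
characteristic $p$ and an element $\omega\in K$ of multiplicative order
$\ell$. One can take $K=\F_p$ in the first case and $K=\F_4$ in the second.

\subsection{Binomial Estimates}

We use three standard inequalities.
\begin{enumerate}[(B1)]
\item If $X$ is a sum of $N$ independent $0/1$-variables and $\lambda\ge0$,
  then $\Pr[X\le \mathbb{E}X-\lambda]\le e^{-2\lambda^2/N}$ \cite{Hoe63}.
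\item For all $h\ge1$ and all $j$, we have
  $\binom hj2^{-h}\le 0.8/\sqrt h$.
\item For $\gamma\le1/2$, the set $[m]$ has at most $2^{H(\gamma)m}$
  subsets of size at most $\gamma m$. Here $H$ is the binary entropy
  function.
\end{enumerate}

\section{Dynamic Programs with Bounded Memory}\label{sec:model}

We prove the lower bounds for a circuit model that includes first-order
programs. A structure with domain $[n]$ is encoded by the characteristic
vectors of its relations. A \emph{change} inserts or deletes one tuple.

A \emph{program} for domain size $n$ with \emph{memory} $r$ consists of
\begin{itemize}
\item an initial memory content from $\{0,1\}^r$;
\item for every change, an \emph{update circuit}, which reads the current
  structure and the memory and outputs the new memory content;
\item an \emph{answer circuit}, which reads the current structure and the
  memory.
\end{itemize}
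The program has \emph{depth} $d$ and \emph{size} $S$ if each of its
circuits has depth at most $d$ and size at most $S$. A computation starts
from the structure with empty relations. The program \emph{maintains} a
query if, after every non-empty change sequence, the answer circuit outputs
the value of the query on the current structure.

A \emph{randomised program} is a probability distribution on programs with
common bounds on memory, depth and size. It maintains a query if, for every
fixed non-empty change sequence, the final answer is correct with
probability at least $2/3$. The random choices do not count as memory.

A first-order dynamic program with auxiliary relations of arity at most $k$
yields, for every $n$, a program of constant depth and polynomial size with
memory $O(n^k)$. Quantifiers become AND and OR gates, and counting
quantifiers modulo $p$ become MOD$_p$ gates. \emph{Built-in relations} are
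relations that depend only on $n$ and are never updated. They become
constants in the circuits, so they cost no memory, whatever their arity.

\section{Reachability Needs Almost Quadratic Memory}\label{sec:lower}

Theorems~\ref{thm:main} and~\ref{thm:time} both follow from one trade-off.

\begin{theorem}\label{thm:tradeoff}
There is a constant $c$, depending only on $p$, with the following
property. Let $n\ge8$, $d\ge1$ and $S\ge4$. If a randomised program of
depth $d$, size $S$ and memory $r$ maintains \Reach{} on acyclic graphs
with $n$ nodes under insertions, then
\[
  c\,(r+1)\ \ge\ n^2\cdot 2^{-c\sqrt{d\,\log n\,\log\log S}} .
\]
\end{theorem}

For a matrix $z\in\{0,1\}^{m\times h}$ and $i\in[m]$, let
\[
  \sigma_i(z)=\sum_{j=1}^h z_{ij} \bmod \ell
\]
be the $i$-th \emph{row sum}. The proof has four steps.
\begin{enumerate}[(1)]
\item We construct an acyclic graph with many edge-disjoint paths of length
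  $h$, each of which is the only path between its endpoints.
\item We write the rows of $z$ along these paths. Two insertions then turn
  any chosen row sum into an instance of \Reach.
\item We show that shallow circuits need $\Omega(m)$ bits of advice about
  $z$ in order to compute most of the $m$ row sums.
\item We use the memory of the dynamic program as this advice.
\end{enumerate}

\subsection{Graphs with Many Unique Paths}

A directed graph is \emph{$h$-layered} if its nodes are partitioned into
layers $0,\dots,h$ and every edge leads from one layer to the next.

\begin{lemma}\label{lem:paths}
Let $n\ge8$, $h\ge1$ and $\Lambda=\sqrt{\log n\,\log(h+1)}$. Assume that
$n^22^{-18\Lambda}\ge1$. Then there is an $h$-layered graph with at most
$n/4$ nodes whose edge set is the disjoint union of
$m\ge n^22^{-18\Lambda}$ paths from layer $0$ to layer $h$. Each of these
paths is the only path between its endpoints.
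\end{lemma}

\begin{proof}
Let $k,q\ge1$ be integers, to be chosen below. The squared Euclidean norm
takes at most $kq^2$ values on $[q]^k$. Hence there is a set
$A\subseteq[q]^k$ of at least $q^{k-2}/k$ vectors of equal norm.

The nodes are the pairs $(j,v)$ with $0\le j\le h$ and $v\in[(h+1)q]^k$.
For every $x\in[q]^k$ and $a\in A$ we add the path
\[
  (0,x)\to(1,x+a)\to\dots\to(h,x+ha).
\]
This gives $m\ge q^{2k-2}/k$ paths. An edge determines $a$ as the
difference of its endpoints, and then it determines $x$. So the paths are
edge-disjoint.

Consider any path from $(0,x)$ to $(h,x+ha)$. Its steps
$a_1,\dots,a_h\in A$ sum to $ha$. As all vectors in $A$ have the same norm,
\[
  \sum_{j=1}^h\|a_j-a\|^2
  =2h\|a\|^2-2\Big\langle\sum_{j=1}^h a_j,\ a\Big\rangle=0 .
\]
Thus every step equals $a$, which proves uniqueness.

It remains to choose the parameters. The assumption says that
$\log n\ge9\Lambda$. In particular $1\le\log(h+1)\le\Lambda$. Let
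\[
  k=\left\lceil\sqrt{\frac{\log n}{\log(h+1)}}\,\right\rceil,\qquad
  q_0=\left(\frac{n}{4(h+1)^{k+1}}\right)^{1/k},\qquad
  q=\lfloor q_0\rfloor .
\]
Then $k\le k\log(h+1)\le2\Lambda$ and $(\log n)/k\le\Lambda$. Therefore
$4(h+1)^{k+1}\le2^{5\Lambda}\le n$, and so $q\ge1$ and $q\ge q_0/2$.

The number of nodes is $(h+1)^{k+1}q^k\le n/4$. Moreover
$q^k\ge q_0^k2^{-k}\ge n2^{-7\Lambda}$, while
$q^2\le n^{2/k}\le2^{2\Lambda}$ and $k\le2^{2\Lambda}$. Hence
$m\ge q^{2k}/(kq^2)\ge n^22^{-18\Lambda}$.
\end{proof}

\subsection{From Row Sums to Reachability}

We isolate the property of a query that the lower bound uses. A Boolean
query \emph{encodes $m$ sums of length $h$} on domain size $n$ if there are
structures $G_z$ with domain $[n]$, for $z\in\{0,1\}^{m\times h}$, and
change sequences $\beta_{i,g}$, for $i\in[m]$ and $g\in\Z_\ell$, such that
the following holds.
\begin{enumerate}[(E1)]
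\item Each bit of the encoding of $G_z$ is, as a function of $z$, a
  constant, a variable or a negated variable.
\item Each $\beta_{i,g}$ consists of two changes and does not depend
  on~$z$.
\item The query is true after applying $\beta_{i,g}$ to $G_z$ if and only
  if $\sigma_i(z)=g$.
\end{enumerate}

\begin{lemma}\label{lem:encode}
For $n$, $h$ and $m$ as in Lemma~\ref{lem:paths}, the query \Reach{}
encodes $m$ sums of length $h$ on domain size $n$. All changes are
insertions, and all resulting graphs are acyclic and have at most one path
from $s$ to $t$.
\end{lemma}

\begin{proof}
Let $V$ be the node set of the graph from Lemma~\ref{lem:paths}, and let
$\pi_1,\dots,\pi_m$ be its paths. Let $\pi_i$ lead from $u_i$ to $w_i$.

The graph $G_z$ has the nodes $V\times\Z_\ell$, the two nodes $s$ and $t$,
and isolated nodes that fill up the domain. This is possible because
$3n/4+2\le n$. If $(u,v)$ is the $j$-th edge of $\pi_i$, then $G_z$ has the
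edges
\[
  (u,e)\to(v,e+z_{ij})\qquad\text{for all } e\in\Z_\ell .
\]
There are no other edges. The paths $\pi_i$ are edge-disjoint, so every
possible edge of $G_z$ depends on at most one variable. This gives (E1).

The sequence $\beta_{i,g}$ inserts the edges $s\to(u_i,0)$ and
$(w_i,g)\to t$. Afterwards, the inner part of any path from $s$ to $t$
projects to a path from $u_i$ to $w_i$, and hence to $\pi_i$. Exactly one
path that starts in $(u_i,0)$ projects to $\pi_i$, and it ends in
$(w_i,\sigma_i(z))$. So there is one path from $s$ to $t$ if
$\sigma_i(z)=g$, and none otherwise. The graph is layered and therefore
acyclic.
\end{proof}

\subsection{Row Sums Need Much Advice}

We first show that polynomials of low degree can compute all row sums
simultaneously only on an exponentially small set. Each polynomial may
depend on all rows.

\begin{lemma}\label{lem:dimension}
Let $h\ge64$, and let $P_1,\dots,P_m$ be polynomials over $K$ in the
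variables $z_{ij}$, each of degree at most $\sqrt h/32$. Let $X$ be the set
of all $z\in\{0,1\}^{m\times h}$ with $P_i(z)=\omega^{\sigma_i(z)}$ for
every $i\in[m]$. Then
\[
  |X|\le 2^{mh}\cdot2e^{-m/512}.
\]
\end{lemma}

\begin{proof}
The functions from $X$ to $K$ form a vector space of dimension $|X|$. We
exhibit a small spanning set.

Put $y_{ij}=\omega^{z_{ij}}$. On Boolean inputs,
\[
  y_{ij}=1+(\omega-1)z_{ij}\qquad\text{and}\qquad
  y_{ij}^{-1}=1+(\omega^{-1}-1)z_{ij}.
\]
For a tuple $J=(J_1,\dots,J_m)$ of subsets of $[h]$, let
$y^J=\prod_i\prod_{j\in J_i}y_{ij}$. Since $\omega\ne1$, each $z_{ij}$ is an
affine function of $y_{ij}$. So the $2^{mh}$ functions $y^J$ span all
functions on $\{0,1\}^{m\times h}$, and their restrictions span all
functions on $X$.

On $X$ we have $\prod_{j\in[h]}y_{ij}=P_i$, and therefore
\[
  \prod_{j\in J_i}y_{ij}=P_i\cdot\prod_{j\notin J_i}y_{ij}^{-1}.
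\]
We apply this identity to every row with $|J_i|>h/2$. It follows that $y^J$
agrees on $X$ with a polynomial in $z$ of degree at most
\begin{equation}\label{eq:degree}
  \frac{mh}{2}-\sum_{i=1}^m\Big|\,|J_i|-\frac h2\,\Big|
  +\frac{m\sqrt h}{32}.
\end{equation}

Call $J_i$ \emph{unbalanced} if $\big||J_i|-h/2\big|\ge\sqrt h/4$. Call $J$
\emph{typical} if at least $m/4$ of its sets are unbalanced. By (B2), a
uniformly random subset of $[h]$ fails to be unbalanced with probability at
most
\[
  \Big(\frac{\sqrt h}2+1\Big)\cdot\frac{0.8}{\sqrt h}\le\frac12 .
\]
By (B1), at most $2^{mh}e^{-m/8}$ tuples $J$ are not typical.

For typical $J$, the bound \eqref{eq:degree} is at most
$mh/2-m\sqrt h/32$. On Boolean inputs, a polynomial can be made multilinear
without raising its degree. Applying (B1) with $N=mh$ and
$\lambda=m\sqrt h/32$, we see that there are at most $2^{mh}e^{-m/512}$
multilinear monomials of degree at most $mh/2-m\sqrt h/32$.

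These monomials, together with the functions $y^J$ for the tuples $J$ that
are not typical, span all functions on $X$. Hence
$|X|\le2^{mh}(e^{-m/512}+e^{-m/8})$, and the claim follows.
\end{proof}

We now pass from polynomials to circuits with advice. Let $\eta=10^{-6}$.

\begin{lemma}\label{lem:advice}
Let $a\colon\{0,1\}^{m\times h}\to\{0,1\}^r$ be an arbitrary function. Let
$C_{i,g}$, for $i\in[m]$ and $g\in\Z_\ell$, be circuits of size at most $S$
and depth at most $d$. Suppose that, for uniformly random $z$ and $i$, the
following holds with probability at least $1-\eta$:
\begin{equation}\label{eq:correct}
  \text{for all } g\in\Z_\ell,\qquad
  C_{i,g}(z,a(z))=1\iff\sigma_i(z)=g .
\end{equation}
If $h\ge1024\,D^2$, where $D=\big((p-1)\lceil\log(3S/\eta)\rceil\big)^d$,
then $r\ge m/500-2$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:rs} to each $C_{i,g}$, with
$b=\lceil\log(3S/\eta)\rceil$. This gives random polynomials $P_{i,g}$ of
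degree at most $D$, in the variables $z_{ij}$ and $r$ further variables.
Each of them errs on any given input with probability at most $\eta/3$. Let
\[
  P_i=\sum_{g\in\Z_\ell}\omega^gP_{i,g}.
\]
Call row $i$ \emph{wrong} for $z$ if $P_i(z,a(z))\ne\omega^{\sigma_i(z)}$.

A row is wrong only if \eqref{eq:correct} fails or one of its at most three
polynomials errs. By averaging, we can fix the polynomials so that a random
row is wrong for a random $z$ with probability at most $2\eta$. By Markov's
inequality, at least half of all matrices $z$ have at most $4\eta m$ wrong
rows.

We classify these matrices by the string $a(z)$ and by their set of wrong
rows. As $H(4\eta)<10^{-4}$, there are at most $2^{r+m/10^4}$ classes, by
(B3). So some class contains a fraction of at least
\[
  \rho=2^{-1-r-m/10^4}
\]
of all matrices. Let $a^*$ be its string and $W$ its set of wrong rows. By
averaging once more, we fix the entries in the rows from $W$ so that at
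least a fraction $\rho$ of the assignments to the other rows lies in the
class. The number of these other rows is $m'=m-|W|\ge0.99\,m$.

Now we substitute $a^*$ and the fixed entries into the polynomials $P_i$
with $i\notin W$. The resulting polynomials have degree at most
$D\le\sqrt h/32$. On a fraction of at least $\rho$ of their inputs, they
are correct for all $m'$ rows. Lemma~\ref{lem:dimension} yields
\[
  2^{-1-r-m/10^4}\le2e^{-m'/512}\le2^{1-m/400}.
\]
Thus $r\ge m/400-m/10^4-2\ge m/500-2$.
\end{proof}

\subsection{From Memory to Advice}

\begin{lemma}\label{lem:memory}
There is a constant $c_0$, depending only on $p$, such that for all $d\ge1$
and $S\ge4$ there is an integer $h\ge1$ with
$\log(h+1)\le c_0\,d\log\log S$ and the following property. If a query
encodes $m$ sums of length $h$ on domain size $n$, then every randomised
program of depth $d$ and size $S$ that maintains it has memory $r$ with
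$c_0(r+1)\ge m$.
\end{lemma}

\begin{proof}
We run a constant number of independent copies of the program and answer by
majority. This reduces the error probability to $\eta/3$. Memory and size
grow by a constant factor, and the depth of the answer circuit grows by at
most two.

Let $G_z$ and $\beta_{i,g}$ be as in (E1)--(E3). Let $\alpha_z$ be the
sequence that inserts the tuples of $G_z$ in lexicographic order. For fixed
$z$ and $i$, the answers after the sequences $\alpha_z\beta_{i,g}$, for
$g\in\Z_\ell$, are all correct with probability at least $1-\eta$. By
averaging, there is one deterministic program that gives all these answers
correctly for at least a fraction $1-\eta$ of the pairs $(z,i)$. We fix this
program and let $a(z)$ be its memory content after $\alpha_z$.

The circuit $C_{i,g}$ receives $z$ and $a(z)$. It evaluates the update
circuits for the two changes of $\beta_{i,g}$, and then the answer circuit.
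By (E2), the choice of these three circuits does not depend on $z$. By (E1),
each bit of the structures that they read is a constant or a literal
of~$z$. So $C_{i,g}$ has depth at most $3d+2$ and size $O(S)$. By (E3),
condition \eqref{eq:correct} holds with probability at least $1-\eta$.

Let $D$ be the number from Lemma~\ref{lem:advice} for these bounds on depth
and size, and let $h=1024\,D^2$. This value depends only on $p$, $d$ and
$S$, and $\log(h+1)=O(d\log\log S)$. The string $a(z)$ has $O(r)$ bits. By
Lemma~\ref{lem:advice}, it has at least $m/500-2$ bits.
\end{proof}

The proof does not use how $a(z)$ was computed. The bound therefore holds
even if the program may preprocess $G_z$ with unlimited resources and then
has to handle only two changes.

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Take $h$ from Lemma~\ref{lem:memory}, and let
\[
  \Lambda=\sqrt{\log n\,\log(h+1)}
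  \le\sqrt{c_0\,d\,\log n\,\log\log S}.
\]
If $n^22^{-18\Lambda}<1$, the claim is trivial for large enough $c$.
Otherwise Lemmas~\ref{lem:paths}, \ref{lem:encode} and~\ref{lem:memory}
give $c_0(r+1)\ge n^22^{-18\Lambda}$. The sequences $\alpha_z\beta_{i,g}$
consist of insertions and keep the graph acyclic. So the program needs to
be correct only on such sequences.
\end{proof}

For constant $d$ and polynomial $S$, Theorem~\ref{thm:tradeoff} is
Theorem~\ref{thm:main}. If $S$ is polynomial and $r=O(n^{2-\varepsilon})$,
it gives
\[
  \varepsilon\log n-O(1)\le O\big(\sqrt{d\,\log n\,\log\log n}\,\big).
\]
Hence $d=\Omega(\varepsilon^2\log n/\log\log n)$, which proves
Theorem~\ref{thm:time}.

\section{Some Applications}\label{sec:appl}

\begin{proof}[Proof of Theorem~\ref{thm:others}]
Let $G$ be one of the graphs from Lemma~\ref{lem:encode}, before or after
the two insertions. For each query we translate $G$ into a structure with
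$O(n)$ elements. Every possible edge of $G$ corresponds to one tuple (or
one undirected edge), and all other tuples are fixed. After the two
insertions, the query or its negation holds exactly if $t$ is reachable
from $s$. So (E1)--(E3) are preserved, and the proof of
Theorem~\ref{thm:tradeoff} applies.

\emph{Acyclicity.} Add the edge $t\to s$. Since $G$ is acyclic, this
creates a cycle exactly if $t$ is reachable from $s$.

\emph{Strong connectivity.} Add edges from every other node to $s$, and
from $t$ to every other node. A shortest path from $s$ to $t$ uses none of
them. The new graph is strongly connected exactly if there is such a path.

\emph{2-satisfiability.} Take one variable for each node, the clause
$\neg u\lor v$ for each edge $u\to v$, and the clauses $s\lor s$ and
$\neg t\lor\neg t$. A path from $s$ to $t$ makes the formula unsatisfiable.
If there is no such path, the formula is satisfied by making exactly the
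nodes reachable from $s$ true.

\emph{Perfect matching.} Take a node $v^+$ for each $v\ne t$ and a node
$v^-$ for each $v\ne s$. Join $v^+$ and $v^-$ for $v\notin\{s,t\}$, and
join $u^+$ and $v^-$ for each edge $u\to v$. A path from $s$ to $t$ gives a
perfect matching, in which the two copies of every node outside the path
are matched with each other. Conversely, start at $s$ and repeatedly move
from $u$ to the node $v$ for which $u^+$ is matched with $v^-$. No node is
visited twice, so this path ends in~$t$.

\emph{Undirected distance.} Forget the directions of the edges. As the
graph is layered, the distance from $s$ to $t$ is $h+2$ exactly if $G$ has
a directed path from $s$ to $t$. One further gate compares the maintained
distance with $h+2$.

\emph{Full rank.} Let $A$ be the adjacency matrix of $G$. Since $G$ is
acyclic, $\det(I-A)=1$, and the entry $(s,t)$ of $(I-A)^{-1}=\sum_jA^j$ is
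the number of paths from $s$ to $t$. This number is $0$ or $1$. By Cramer's
rule it equals, up to sign, the determinant of $I-A$ without row $t$ and
column $s$. Over every field, this matrix therefore has full rank exactly
if $t$ is reachable from $s$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

The programs in this section use known constructions. We only need to
account for their memory.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
(a) On acyclic graphs, the transitive closure can be maintained by
first-order formulas without further auxiliary relations \cite{DS95,PI97}.
Under insertions this is true for all directed graphs. After inserting
$u\to v$, a node $x$ reaches $y$ exactly if it did so before, or if $x$
reached $u$ and $v$ reached $y$.

\smallskip
(b) We use two results from \cite[Sections 4.1 and 4.3]{DKMSZ}. First, for
a prime $q\le N^2$, the rank of an $N\times N$ matrix over $\Z_q$ can be
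maintained under changes of single entries by first-order formulas with
arithmetic. The auxiliary data consists of two $N\times N$ matrices over
$\Z_q$. With entries stored in binary, these are $O(N^2\log N)$ bits.
Second, $t$ is reachable from $s$ exactly if a certain integer matrix of
dimension $n+1$ is non-singular. Its entries have absolute value at most
$n$, and each edge affects one entry.

If the determinant of this matrix is non-zero, it has $O(n\log n)$ prime
divisors. There are $\Omega(n^2/\log n)$ primes up to $n^2$. So it suffices
to maintain the rank modulo one such prime, chosen at random.

For perfect matching, fix a prime $q$ between $3n$ and $6n$ and assign an
independent random element of $\Z_q$ to every possible edge. Substitute
these values into the Tutte matrix of the current graph. The determinant of
the Tutte matrix has degree at most $n$, and it is a non-zero polynomial
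exactly if there is a perfect matching \cite{Lov79}. In that case, the
substituted matrix is singular with probability at most $n/q\le1/3$. An
edge affects two entries, so the rank program applies again.

\smallskip
(c) We store a spanning forest, as in \cite{PI97}, and represent it by
Euler tours \cite{HK99}. A \emph{tour} of a tree is a closed walk that uses
every edge once in each direction and one loop $(v,v)$ at every node. The
tours of all trees are written one after another into an array of length at
most $3n$, and the first entry of each tour is marked. This takes
$O(n\log n)$ bits. Two nodes are connected exactly if their loops lie in
the same tour.

Suppose an inserted edge $\{u,v\}$ joins two trees. We rotate their tours
into sequences $T_u$ and $T_v$ that start with $(u,u)$ and $(v,v)$, and we
replace them by $T_u\,(u,v)\,T_v\,(v,u)$.

Suppose a deleted edge $\{u,v\}$ belongs to the forest. We rotate its tour
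into the form $(u,v)\,T'\,(v,u)\,T''$ and replace it by the two tours $T'$
and $T''$. If the graph has another edge between these two trees, we join
them along the lexicographically first such edge. All other changes leave
the array as it is.

Each operation rearranges a constant number of intervals of the array. It
needs only searches, comparisons and additions of numbers with $O(\log n)$
bits. So it can be carried out in constant depth and polynomial size.
\end{proof}

\section{Conclusion and Future Work}\label{sec:concl}

Maintaining directed reachability in constant parallel time needs
$n^{2-o(1)}$ auxiliary bits, even for one pair of nodes. For acyclic graphs
and for insertions, storing the transitive closure is therefore optimal up
to a factor $n^{o(1)}$. For randomised programs, the memory needed for
reachability and for perfect matching is $n^{2\pm o(1)}$.

For deterministic programs on all directed graphs, under insertions and
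deletions, a polynomial gap remains. A uniform program with $n^{2+o(1)}$
bits would close it, and would show that ternary auxiliary relations
suffice.

It also remains open to find a graph query in polynomial time that cannot
be maintained with binary auxiliary relations and arithmetic. Our argument
assigns separate input bits to each row sum, so it cannot give a bound
above the size of the input. A larger bound would have to handle
constant-depth circuits that read an arbitrary linear-size encoding of
their input. Questions of this kind are studied in \cite{FIKK20}.

\end{document}
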